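# Hinčin's theorem for operator-valued free convolution, by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hinčin's theorem for free convolution over a finite von Neumann algebra $B$. An $n$-th convolution root of the limit is obtained by keeping each summand with probability $1/n$. The theorem was stated by J. D. Williams for all separable $B$ and for pointwise weak convergence. In that generality it is false. We prove it, with its hypotheses unchanged, for every $B$ for which it is true, and we give a counterexample for every other $B$. We also prove a corrected version for all $B$.

## 1. Introduction

Let $B$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\|b\|_2=\tau(b^*b)^{1/2}$. Let $x=x^*$ belong to a tracial von Neumann algebra $(A,\tau)\supset(B,\tau)$, with trace-preserving conditional expectation $E:A\to B$. The *law* of $x$ is the map
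$$B\langle X\rangle\to B,\qquad P\mapsto E(P(x)).$$
Write $\mathcal L_R$ for the set of laws of elements with $\|x\|\le R$. Since $\|x\|=\lim_m\tau(x^{2m})^{1/2m}$, this is the set $\Sigma_0^\tau\cap\Sigma_{0,R}$ of [W]. The law of $b=b^*\in B$ is $\delta_b$, and $\boxplus$ is free convolution over $B$. A law is *infinitely divisible* if, for every $n$, it equals $\nu^{\boxplus n}$ for some law $\nu$.

Throughout, $\mu$ and $\mu_{ij}$ ($i\ge1$, $1\le j\le n_i$) are laws, $b_i=b_i^*\in B$, and
$$\mu_i=\mu_{i1}\boxplus\cdots\boxplus\mu_{in_i}\boxplus\delta_{b_i},\qquad v_{ij}=\mu_{ij}(X^2)-\mu_{ij}(X)^2 .$$

### Previous results

Hinčin proved that limits of classical infinitesimal arrays are infinitely divisible. Bercovici and Pata [BP] proved the free analogue for $B=\mathbb C$. Belinschi, Popa and Vinnikov [BPV, §3] treated identically distributed rows over a $C^*$-algebra, with moments converging in norm. They use Boolean convolution and the Lévy–Hinčin theorem of [PV].

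For general arrays, the only result I know is the following statement of Williams [W, Theorem 6.1]. My references to [W] are to its arXiv version.

> **Statement (W).** Let $B$ have separable predual, and suppose that
>
> (1) $\mu_i\in\mathcal L_M$ for all $i$;
>
> (2) $\mu_i(P)\to\mu(P)$ weakly, for every $P$;
>
> (3) $\mu_{ij}(P)\to P(0)$ weakly, uniformly in $j$, for every $P$.
>
> Then $\mu$ is infinitely divisible.

The word "weakly" has two possible meanings. The compactness argument in [W] needs the weak\* topology $\sigma(B,B_*)$, which for sequences agrees with the weak operator topology. But [W] also tests against functionals in $B^*$, which suggests $\sigma(B,B^*)$. We treat both.

**Under either reading, (W) is false for general $B$.** For the weak\* reading the example is short. Take $B=L^\infty[0,1]$ and $A=B\otimes\mathbb C^2$, with the uniform trace on $\mathbb C^2$. Put
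$$s=1\otimes(1,-1),\qquad x_{ij}=1_{[(j-1)/i,\;j/i)}\,s\quad(1\le j\le i).$$
The centered elements of $\operatorname{alg}(B,x_{ij})$ form the set $Bx_{ij}$, and two such sets with different $j$ have product zero. So each row is free over $B$. Condition (3) holds even in $\|\cdot\|_2$. Yet every row sums to $s$, whose Bernoulli law has no free convolution square root (Lemma 5).

The error in [W] is in Lemma 3.2, whose proof treats inversion and multiplication as weakly continuous.

### What is new

**Theorem 1.** *Let $(B,\tau)$ be arbitrary. Suppose that (1) holds, and that*

*(2′) $\|\mu_i(P)-\mu(P)\|_2\to0$ for every $P$;*

*(3′) $\sum_j\|v_{ij}\|_2^2\to0$.*

*Then $\mu$ is infinitely divisible.*

Variances add under $\boxplus$, so (1) gives
$$\sum_j v_{ij}=\mu_i(X^2)-\mu_i(X)^2\le M^2. \tag{1.1}$$
Hence (3′) holds whenever $\max_j\|v_{ij}\|\to0$. In particular it holds for identically distributed rows with $n_i\to\infty$, so every infinitely divisible law arises as in Theorem 1.

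**Theorem 2.** *Let $B$ have separable predual.*

*(a) For the weak\* topology, (W) holds if and only if $B$ is atomic, that is, a direct sum of matrix algebras.*

*(b) For the topology $\sigma(B,B^*)$, (W) holds if and only if $B$ is of type I.*

The positive results are proved in §§2–4. Section 5 contains the counterexamples and is not needed for them.

Besides textbook facts on von Neumann algebras [T, BO], the proof uses only the additivity of free cumulants and the variance of a sum of independent vectors. It dispenses with the matricial Cauchy and Voiculescu transforms, the analytic continuation, the Steinitz lemma and the diagonalization of [W]. It also needs no Lévy–Hinčin representation.

Two ideas come from [W]: roots should be limits of partial sums, and partial sums are bounded by means of a conditional expectation. Choosing a subset at random is the standard device for balancing vectors [AS, §2.4].

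## 2. Cumulants

A *word of degree* $m\ge1$ is a monomial $w=c_0Xc_1\cdots Xc_m$ with coefficients $c_k\in B$. For a law $\nu$ and a noncrossing partition $\pi\in NC(m)$, the nested moment $\nu_\pi(w)$ is computed as follows. Choose a block of $\pi$ that is an interval $\{k,\dots,l\}$. Replace the subword $c_{k-1}Xc_k\cdots Xc_l$ by its value under $\nu$, which becomes one coefficient of a shorter word. Repeat with the remaining blocks.

The free cumulants are
$$\kappa_\nu(w)=\nu(w)+\sum_{\pi\ne1_m}\operatorname{Mob}(\pi,1_m)\,\nu_\pi(w), \tag{2.1}$$
where $1_m$ is the one-block partition and $\operatorname{Mob}$ is the Möbius function of $NC(m)$. The sum involves only moments of degree less than $m$, so $\kappa_\nu$ determines $\nu$. We use the standard facts [S]
$$\kappa_{\nu\boxplus\rho}=\kappa_\nu+\kappa_\rho,\qquad \kappa_{\delta_{ta}}=t\,\kappa_{\delta_a}\quad(t\in\mathbb R). \tag{2.2}$$
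The second holds because the cumulants of a constant vanish in degrees above one.

**Lemma 3.** *Let $\nu\in\mathcal L_R$ and $w=c_0Xc_1\cdots Xc_m$.*

*(a) For all $\pi$ and $k$,*
$$\|\nu_\pi(w)\|\le R^m\prod_l\|c_l\|,\qquad \|\nu_\pi(w)\|_2\le R^m\|c_k\|_2\prod_{l\ne k}\|c_l\|.$$

*(b) If $\nu(X)=0$, then $\|\kappa_\nu(w)\|_2\le C\|\nu(X^2)\|_2$, where $C$ depends only on $w$ and $R$.*

*Proof.* (a) For one block this holds because $E$ contracts both norms. The general case follows by iteration.

(b) Let $x$ have law $\nu$. In computing $\nu_\pi(w)$, the first block contributes a factor $E(x)=0$ or a factor $E(xhx)$, where $\|h\|$ is bounded in terms of $w$ and $R$.

If $h\ge0$, then $0\le E(xhx)\le\|h\|E(x^2)$. Also, $0\le a\le b$ implies $\tau(a^2)\le\tau(ab)\le\tau(b^2)$. Splitting a general $h$ into four positive parts therefore gives
$$\|E(xhx)\|_2\le4\|h\|\,\|E(x^2)\|_2 .$$
Apply (a) to the remaining blocks and sum over $\pi$. ∎

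**Lemma 4.** *Let $(\nu_\alpha)$ be a net in $\mathcal L_R$.*

*(a) If $\nu_\alpha(P)$ has a weak\* limit $\nu(P)$ for every $P$, then $\nu\in\mathcal L_R$.*

*(b) All moments $\nu_\alpha(w)$ converge in $\|\cdot\|_2$ if and only if all cumulants $\kappa_{\nu_\alpha}(w)$ do. In that case the limit law $\nu$ satisfies $\kappa_\nu(w)=\lim\kappa_{\nu_\alpha}(w)$.*

*Proof.* (a) Let $x_\alpha\in A_\alpha$ have law $\nu_\alpha$. Form the tracial ultraproduct of the $A_\alpha$ along an ultrafilter containing the tails of the net. It contains $B$, and its element $x=(x_\alpha)$ satisfies $\|x\|\le R$ and $\tau(bP(x))=\tau(b\,\nu(P))$ for all $b\in B$. So $x$ has law $\nu$.

(b) Suppose that $\nu_\alpha(w)$ has a $\|\cdot\|_2$-limit $\nu(w)$ for all words of degree at most $d$. These limits lie in $B$, because closed norm balls are $\|\cdot\|_2$-complete. By Lemma 3(a), the limits are unchanged if the coefficients of $w$ are replaced by bounded nets converging to them in $\|\cdot\|_2$. Evaluating one block at a time, we get $(\nu_\alpha)_\pi(w)\to\nu_\pi(w)$ for words of any degree, provided that all blocks of $\pi$ have size at most $d$.

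By (2.1), convergence of all moments thus gives $\kappa_{\nu_\alpha}(w)\to\kappa_\nu(w)$. Conversely, if all cumulants converge, then (2.1) gives convergence of the moments by induction on the degree. The limit is a law by (a). ∎

## 3. Proof of Theorem 1

Fix $n$ and put $t=1/n$.

**Step 1: partial sums are bounded.** Fix a row $i$. Realize the $\mu_{ij}$ by elements $x_j$ that are free over $B$ in a tracial von Neumann algebra. Put $y_j=x_j-E(x_j)$ and $a=\mu_i(X)$. Then $E(y_j^2)=v_{ij}$, and $a+\sum_jy_j$ has law $\mu_i$. Hence $\|a\|\le M$ and $\|\sum_jy_j\|\le2M$.

For $J\subset\{1,\dots,n_i\}$, let $A_J=W^*(B,y_j:j\in J)$. If $k\notin J$ and $u\in A_J$, freeness gives $E(y_ku)=E(y_k)E(u)=0$. So the conditional expectation onto $A_J$ sends $\sum_jy_j$ to $\sum_{j\in J}y_j$, and therefore $\|\sum_{j\in J}y_j\|\le2M$.

In particular, the law $\rho_{ij}$ of $y_j$ lies in $\mathcal L_{2M}$, and the law $\nu_{i,J}$ of $ta+\sum_{j\in J}y_j$ lies in $\mathcal L_{3M}$.

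**Step 2: toss coins.** Put each $j$ into $J$ independently with probability $t$. By (2.2),
$$\kappa_{\nu_{i,J}}(w)-t\kappa_{\mu_i}(w)=\sum_j\bigl(1_J(j)-t\bigr)\,\kappa_{\rho_{ij}}(w).$$
The terms are independent, mean-zero random vectors in $L^2(B,\tau)$. By Lemma 3(b) and (3′),
$$\mathbb E\,\bigl\|\kappa_{\nu_{i,J}}(w)-t\kappa_{\mu_i}(w)\bigr\|_2^2
=t(1-t)\sum_j\|\kappa_{\rho_{ij}}(w)\|_2^2
\le C^2\sum_j\|v_{ij}\|_2^2\longrightarrow0. \tag{3.1}$$

**Step 3: take the limit.** By (2′) and Lemma 4(b), $\kappa_{\mu_i}(w)\to\kappa_\mu(w)$ in $\|\cdot\|_2$. Let $S$ be a finite set of words and let $\varepsilon>0$. Summing (3.1) over $S$, we find $i$ and $J$ such that
$$\|\kappa_{\nu_{i,J}}(w)-t\kappa_\mu(w)\|_2<\varepsilon\qquad(w\in S).$$
These laws form a net in $\mathcal L_{3M}$, indexed by $(S,\varepsilon)$, whose cumulants converge to $t\kappa_\mu$. Lemma 4(b) gives a law $\nu$ with $\kappa_\nu=\kappa_\mu/n$. By (2.2), $\nu^{\boxplus n}=\mu$. ∎

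## 4. Statement (W), wherever it is true

We prove the "if" parts of Theorem 2 by deducing (2′) and (3′) from (1)–(3).

In case (a), $B=\bigoplus_\omega M_{d(\omega)}(\mathbb C)$, and we let $\sigma_\omega$ be the coordinate maps. In case (b), $B=\bigoplus_dM_d(C(\Omega_d))$ with $\Omega_d$ compact [T, Chapter V], and we let $\sigma_\omega$ be the point evaluations. In each case the $\sigma_\omega$ are finite-dimensional representations, continuous for the topology in question. Moreover
$$\tau(b)=\int\operatorname{tr}\sigma_\omega(b)\,d\lambda(\omega)$$
for a probability measure $\lambda$, where $\operatorname{tr}$ is the normalized matrix trace.

By (2), $\sigma_\omega(\mu_i(P)-\mu(P))\to0$ for each $\omega$. By (1), bounded convergence applies and gives (2′).

Since $0\le v_{ij}\le\mu_{ij}(X^2)$, condition (3) gives $\max_j\|\sigma_\omega(v_{ij})\|\to0$ for each $\omega$. By (1.1),
$$\operatorname{tr}\sigma_\omega\Bigl(\sum_jv_{ij}^2\Bigr)\le M^2\max_j\|\sigma_\omega(v_{ij})\|\le M^4 .$$
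Bounded convergence gives (3′), and Theorem 1 applies. ∎

## 5. Counterexamples in all remaining cases

**Lemma 5.** *Let $z\in B$ be a nonzero projection. A law $\mu$ with $\mu(X)=0$ and $\mu((X^2-z)^2)=0$ is not of the form $\nu\boxplus\nu$.*

*Proof.* For a centered law $\rho$, formula (2.1) gives
$$\kappa_\rho(XbX)=\rho(XbX),\qquad \kappa_\rho(X^4)=\rho(X^4)-\rho(X^2)^2-\rho\bigl(X\rho(X^2)X\bigr).$$
An element with law $\mu$ has square $z$. So $\mu(X^2)=\mu(XzX)=\mu(X^4)=z$, and $\kappa_\mu(X^4)=-z$.

If $\kappa_\nu=\kappa_\mu/2$, then $\nu$ is centered and $\nu(X^2)=\nu(XzX)=z/2$. Hence $\nu(X^4)=-z/2+z/4+z/4=0$. This forces $\nu=\delta_0$, which contradicts $\nu(X^2)\ne0$. ∎

### 5.1. The weak\* topology, with $B$ not atomic

There is a nonzero central projection $z$ such that $zB$ is diffuse. Repeated halving of $z$ gives a Rademacher sequence: self-adjoint elements $r_i$, orthogonal in $L^2$, with $r_i^2=z$. Thus $r_i\to0$ weak\*.

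Pass to a subsequence along which $\delta_{r_i}(w)$ converges weak\* for all words with coefficients in a countable $\|\cdot\|_2$-dense subset of the unit ball. By Lemma 3(a), it then converges for all words. By Lemma 4(a), the limit $\mu$ is a law, and it satisfies the hypotheses of Lemma 5.

Conditions (1)–(3) hold with $n_i=1$, $\mu_{i1}=\delta_0$ and $b_i=r_i$. This completes the proof of Theorem 2(a). ∎

This example satisfies (3′), and the example in §1 satisfies (2′). So neither primed hypothesis of Theorem 1 can be replaced by its weak\* original.

### 5.2. The topology $\sigma(B,B^*)$, with $B$ not of type I

Now $B$ has a nonzero direct summand $zB$ of type $\mathrm{II}_1$. We construct an array over $zB$ whose limit satisfies the hypotheses of Lemma 5. Extending all variables by zero on $(1-z)B$ then gives an example over $B$. So assume $z=1$, and fix a chain of unital matrix subalgebras $M_2\subset M_4\subset\cdots\subset B$.

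We imitate the example of §1, with the partitions in general position.

**Step 1: the partitions.** We choose partitions of unity $(p_{ij})_{j\le2^i}$ into projections of trace $2^{-i}$. Write $D_i=\operatorname{span}_j\,p_{ij}$, and let $F_i:B\to D_i$ be the trace-preserving conditional expectation. We require:

- **(A)** $\|pq\|\le6\sqrt{\tau(p)+\tau(q)}$ for projections $p\in D_i$ and $q\in D_k$ with $i\ne k$;
- **(B)** $\|F_i(c)-\tau(c)1\|_2\to0$ for every $c\in B$.

Suppose that $D_1,\dots,D_{i-1}$ have been chosen in the chain. Take any such partition in a large $M_N$ of the chain, and conjugate it by a Haar unitary $U\in M_N$.

For nonzero projections $p,q\in M_N$, put $\theta=\tau(p)+\tau(q)$. The unit sphere of $\mathbb C^r$ has a $\frac14$-net with at most $81^r$ points. Taking such nets in the ranges of $p$ and $q$ gives $\|qUp\|\le2\max|\langle U\xi,\eta\rangle|$, where the maximum is over at most $81^{N\theta}$ pairs. For unit vectors and $0\le u\le 1$, we have $\mathbb P(|\langle U\xi,\eta\rangle|^2>u)=(1-u)^{N-1}$. Hence
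$$\mathbb P\bigl(\|qUpU^*\|>6\sqrt\theta\bigr)\le81^{N\theta}e^{-9(N-1)\theta}.$$
The number of pairs $(p,q)$ relevant to (A), and their traces, do not depend on $N$. So (A) holds for all $k<i$ with probability tending to $1$ as $N\to\infty$.

Conjugation acts irreducibly on the traceless matrices, and $c\mapsto F_i(c)-\tau(c)1$ is the orthogonal projection onto a $(2^i-1)$-dimensional space of them. Schur's lemma therefore gives
$$\mathbb E\|F_i(c)-\tau(c)1\|_2^2\le\frac{2^i-1}{N^2-1}\,\|c\|_2^2 .$$
For large $N$ we can thus choose $U$ so that (A) holds, and so that $\|F_i(c)-\tau(c)1\|_2\le1/i$ for the first $i$ terms $c$ of a fixed $\|\cdot\|_2$-dense sequence in $B$. This gives (B).

**Step 2: convergence in every state.** We claim:

- **(C)** If $d_i\in D_i$ is a bounded sequence with $\|d_i\|_2\to0$, then $\phi(d_i^*d_i)\to0$ for every state $\phi$ of $B$, normal or not.

We have $d_i^*d_i\le\varepsilon+\|d_i\|^2q_i$, where $q_i=1_{(\varepsilon,\infty)}(d_i^*d_i)\in D_i$ and $\tau(q_i)\to0$. So it suffices to show that $\phi(q_i)\to0$.

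Suppose that $\phi(q_i)\ge\delta>0$ infinitely often. By (A), for any $r$ we can choose $r$ of these projections whose pairwise products have norm at most $1/r$. Their sum $Q$ satisfies $r^2\delta^2\le\|Q^2\|\le2r$. This is impossible for large $r$, which proves (C).

Let $\mathcal C$ be the set of bounded sequences $(c_i)$ in $B$ for which some $c\in B$ satisfies $\phi((c_i-c)^*(c_i-c))\to0$ for all states $\phi$. This is strong convergence in the universal representation, so $\mathcal C$ is an algebra. Its members converge in $\sigma(B,B^*)$ and in $\|\cdot\|_2$. By (B), we may apply (C) to $d_i=F_i(c_i)-\tau(c)1$. Hence $\mathcal C$ is stable under $(c_i)\mapsto(F_i(c_i))$.

**Step 3: the array.** In the tracial amalgamated free product $B*_{D_i}(D_i\otimes\mathbb C^2)$, put
$$s_i=1\otimes(1,-1),\qquad x_{ij}=p_{ij}s_i .$$
Freeness over $D_i$ gives, for $m\ge1$, $u_k\in D_is_i$ and $c_k\in B$,
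$$E(c_0u_1c_1\cdots u_mc_m)=0\quad\text{if }F_i(c_1)=\cdots=F_i(c_{m-1})=0. \tag{5.1}$$
Call such a product *reduced*.

Since $x_{ij}D_ix_{ij}\subset D_i$, the algebra $\operatorname{alg}(B,x_{ij})$ is spanned by $B$ and the reduced products with all $u_k=x_{ij}$. These products therefore span its centered part. For $j\ne l$ we have $x_{ij}D_ix_{il}=0$, so
$$x_{ij}\,c\,x_{il}=x_{ij}\,(c-F_i(c))\,x_{il}\qquad(c\in B).$$
Thus multiplying such products, with consecutive indices $j$ distinct, again gives a reduced product. By (5.1), the $x_{ij}$ in each row are free over $B$.

Let $\mu_{ij}$ be their laws, and let $b_i=0$. Then $\mu_i$ is the law of $s_i$, and (1) holds with $M=1$.

**Step 4: condition (3).** By (C), $\max_j\psi(p_{ij})\to0$ for every positive functional $\psi$ on $B$. Let $\phi$ be a state and let $w=c_0Xw'$ be a word. The Cauchy–Schwarz inequality for $\phi\circ E$ gives
$$|\phi(\mu_{ij}(w))|^2\le\phi(c_0p_{ij}c_0^*)\,\|w'(x_{ij})\|^2 .$$
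The right side tends to $0$ uniformly in $j$. States span $B^*$, so (3) holds.

**Step 5: condition (2).** Let $c_0,\dots,c_m$ be sequences in $\mathcal C$, with the index $i$ suppressed. We show by induction on $m$ that the sequence $E(c_0s_ic_1\cdots s_ic_m)$ lies in $\mathcal C$. This is clear for $m\le1$. For $m\ge2$, expand the identity
$$E\bigl(c_0s_i(c_1-F_ic_1)s_i\cdots(c_{m-1}-F_ic_{m-1})s_ic_m\bigr)=0,$$
which is a case of (5.1). One term is the desired moment. Every other term contains a factor $s_iF_i(c_k)s_i=F_i(c_k)$, so it is a moment of lower degree with coefficients in $\mathcal C$. This completes the induction.

Consequently $\mu_i$ converges pointwise in $\sigma(B,B^*)$. Its limit $\mu$ is a law by Lemma 4(a), and it satisfies $\mu(X)=0$ and $\mu((X^2-1)^2)=0$. By Lemma 5, $\mu$ is not infinitely divisible. This completes the proof of Theorem 2(b). ∎
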